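\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{xrem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Explicit foliations of the $3$-ball by complete surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inaba and Masuda proved that every connected open orientable surface is a leaf of a foliation of the open unit $3$-ball by complete, properly embedded surfaces. We give a short proof by writing such a foliation down.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The subject of this note is the realization of surfaces as leaves, a problem that goes back to Sondow \cite{S}. Let $\B^3$ be the open unit ball of $\R^3$ with the Euclidean metric. A foliation of $\B^3$ is \emph{closed} if each leaf is a closed subset of $\B^3$, and \emph{complete} if the metric induced on each leaf is complete. Completeness means that every smooth path in a leaf which is \emph{divergent}, that is, eventually stays outside each compact subset of the leaf, has infinite length.

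Alarc\'on, Forstneri\v{c} and Globevnik \cite{A,AF,AG} studied complete complex hypersurfaces, and foliations by them, in the ball of $\CC^n$. Their work led Inaba and Masuda to the following theorem \cite[Theorem 1.1]{IM}, of which we give a new proof.

\begin{Thm}\label{main}
Every connected open orientable smooth surface $\Sigma$ is diffeomorphic to a leaf of a complete closed smooth foliation of codimension $1$ on $\B^3$.
\end{Thm}

\begin{xrem}
With $\R^3$ in place of $\B^3$, the theorem is due to Hector and Bouma \cite{HB}. Hector and Peralta-Salas \cite{HP} reproved and generalized it. The realization of open surfaces as leaves in compact $3$-manifolds is due to Cantwell and Conlon \cite{CC}. None of these results is used here.
\end{xrem}

\begin{xrem}
The proofs in \cite{HP} and \cite{IM} start from a Morse function with $\Sigma$ as a level set. They join its critical points, in general infinitely many, to infinity by disjoint arcs, and show that deleting the arcs does not change the ambient manifold. To obtain completeness, \cite{IM} follows \cite{AF} and constructs, by induction over an exhaustion by balls, a diffeomorphism that moves the leaves off a labyrinth.
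\end{xrem}

Two formulas replace these constructions:

(1) a single diffeomorphism $\R^3\to\B^3$, given by elementary functions and independent of $\Sigma$, which makes the leaves complete (see \S2);

(2) a function without critical points whose zero set is a strip with one handle (see \S3).

We place one copy of the second function along a crescent in the plane for each handle of $\Sigma$. No critical point is created, so none has to be removed. Besides elementary differential topology, the proof needs only the classification of surfaces, on which \cite{IM} also relies.

Since the diffeomorphism in (1) is real analytic, we also obtain the following improvement (see \S4). It is anticipated, without proof, in a remark of \cite[\S1]{IM}.

\begin{Thm}\label{analytic}
The foliation in Theorem {\rm\ref{main}} can be chosen real analytic.
\end{Thm}

\begin{xrem}
We keep two ideas from \cite{IM}. One is to create the ends of $\Sigma$ by deleting vertical half-lines from $\R^3$. The other is to force paths to travel back and forth between the poles of the ball. A formula that makes a foliation complete also appears there, for the $2$-disk foliated by chords. The separate theorem of \cite{IM} on foliations with mutually diffeomorphic leaves is not treated in this note.
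\end{xrem}

\section{Making leaves complete in the ball}

Write $\R^3=\R^2\times\R$, and let $D$ be the closed unit disk of $\R^2$. Put
\begin{align*}
T(p,s)&=(p\cosh s,\ s),\\
S(q,s)&=\bigl(q,\ s+|q|^2\sin(|q|^2)\bigr),\\
N(v)&=v/\sqrt{1+|v|^2}.
\end{align*}
Both $T$ and $S$ are real analytic diffeomorphisms of $\R^3$. Hence $\Phi=N\circ S\circ T$ is a real analytic diffeomorphism from $\R^3$ onto $\B^3$.

\begin{Prop}\label{complete}
Let $f:\R^3\to\R$ be a smooth submersion whose restriction to $D\times\R$ is proper. Then the components of the level sets of $f\circ\Phi^{-1}$ form a complete closed foliation of $\B^3$.
\end{Prop}

\begin{proof}
Only completeness needs proof. Let $L$ be a component of a level set of $f$. By properness, $|s|\le c$ on $L\cap(D\times\R)$ for some $c\ge0$. Outside $D\times\R$ we have $|s|\le\cosh s\le|p\cosh s|$. Therefore
\begin{equation}\label{cone}
|s|\le|q|+c\qquad\text{for all }(q,s)\in T(L).
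\end{equation}

A divergent path in $\Phi(L)$ has the form $N\circ S\circ\gamma$, where $\gamma(t)=(q(t),s(t))$, $t\ge0$, is a divergent path in $T(L)$. As $T(L)$ is closed in $\R^3$, we have $|\gamma(t)|\to\infty$, and so $|q(t)|\to\infty$ by \eqref{cone}. Thus there are times $t_k\to\infty$ with $|q(t_k)|^2=(k+\frac12)\pi$ for all large integers $k$. By \eqref{cone} again,
\[
S(\gamma(t_k))=|q(t_k)|^2\bigl((0,0,(-1)^k)+o(1)\bigr),
\]
whence $N(S(\gamma(t_k)))=(0,0,(-1)^k)+o(1)$. The path accumulates at both poles of the ball, so its length is infinite.
\end{proof}

\section{Realizing open surfaces as level sets}

We begin with a single handle. To \emph{attach a handle} in a disk is to remove the interiors of two disjoint closed disks from its interior and to glue in an annulus so that the result is orientable.

Fix a smooth function $\sigma$ on $[0,\infty)$ with $\sigma(0)>1$, $\sigma'<0$ on $[0,1)$, and $\sigma=0$ on $[1,\infty)$. For example, take $\sigma(t)=3e^{1/(t-1)}$ for $t<1$. Define
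\[
h(x,y,z)=(1-\sigma)z+x(y+z)\sigma,\qquad\text{where }\sigma=\sigma(y^2+z^2).
\]
Note that $h=z$ wherever $y^2+z^2\ge1$.

\begin{Lem}\label{handle}
There is an interval $I=(-\varepsilon,\varepsilon)$ such that
\begin{itemize}
\item[(1)] $h$ has no critical point in $I\times\R^2$, and
\item[(2)] the zero set $M$ of $h$ in $I\times\R^2$ is homeomorphic to the strip $I\times\R$ with one handle, attached in a closed disk in $I\times(-1,1)$. For $|y|\ge1$ the homeomorphism is $(x,y,0)\mapsto(x,y)$.
\end{itemize}
\end{Lem}

\begin{proof}
(1) Where $y^2+z^2\ge1$ we have $dh=dz$. On the plane $x=0$,
\[
h_x=(y+z)\sigma,\qquad h_y=-2yz\sigma'.
\]
For $y^2+z^2<1$ these vanish together only at the origin, and there $h_z=1-\sigma(0)\ne0$. So $dh\neq0$ on the compact disk $\{x=0,\ y^2+z^2\le1\}$, and any sufficiently small $\varepsilon$ will do.

(2) Write $h=az+by$, where $a=1-\sigma+x\sigma$ and $b=x\sigma$. These coefficients depend only on $x$ and $y^2+z^2$. They vanish together exactly on the circle
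\[
C=\{x=0,\ y^2+z^2=r^2\}\subset M,
\]
where $r\in(0,1)$ is given by $\sigma(r^2)=1$. Off $C$, the equation $h=0$ says that $(y,z)$ is a multiple of $(a,-b)$. Hence
\[
(x,u)\longmapsto\left(x,\ \frac{ua}{\sqrt{a^2+b^2}},\ \frac{-ub}{\sqrt{a^2+b^2}}\right),\qquad\text{with }\sigma=\sigma(u^2),
\]
is a diffeomorphism from the twice punctured strip $(I\times\R)-\{(0,\pm r)\}$ onto $M-C$. Its inverse is given by $u=(ay-bz)/\sqrt{a^2+b^2}$. For $|u|\ge1$ it sends $(x,u)$ to $(x,u,0)$.

The regular level set $M$ is orientable, so $C$ has a thin closed annular neighborhood $A$ in $M$. Since $u^2=y^2+z^2$, a point of $M-C$ approaches $C$ exactly when $(x,u)$ approaches the pair of punctures. The two halves of $A-C$ therefore correspond to punctured disks about $(0,r)$ and $(0,-r)$. Thus $M$ is the strip with these two disks replaced by the annulus $A$.
\end{proof}

We shall use the classification of surfaces in the following form \cite{R}. The space $\E$ of ends of a connected open orientable surface is nonempty and homeomorphic to a closed subset of the Cantor set. The nonplanar ends form a closed subset $\E^*$, which is nonempty exactly when the genus is infinite. Two such surfaces with the same genus and homeomorphic pairs $(\E,\E^*)$ are homeomorphic. If they are smooth, they are then diffeomorphic (see, e.g., \cite{H}).

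\begin{proof}[Proof of Theorem {\rm\ref{main}}]
Let $\Sigma$ have genus $g$ and pair of end spaces $(\E,\E^*)$. Identify $\R^2$ with $\CC$, and embed $\E$ in the circle $\R\cup\{\infty\}$ of the Riemann sphere so that $\infty\in\E$. Then $X=\E-\{\infty\}$ is closed in $\CC$, and $\CC-X$ is connected. If $g<\infty$, put $\xi_j=\infty$ for $1\le j\le g$. If $g=\infty$, let $\xi_1,\xi_2,\dots$ run through a countable dense subset of $\E^*$, taking each value infinitely often.

\medskip
\noindent\textbf{The crescents.}
Put $m_j(w)=1/(\xi_j-w)$, or $m_j(w)=w$ if $\xi_j=\infty$. For $n_j>2$, the set
\[
B_j=\{w\in\CC-X : |\operatorname{Im}m_j(w)-n_j|<2\}
\]
lies in the upper half-plane. On the sphere it is the crescent between two circles tangent to $\R\cup\{\infty\}$ at $\xi_j$, and it shrinks to $\xi_j$ as $n_j\to\infty$.

Choose each $n_j$ so large that $B_j$ lies within spherical distance $1/j$ of $\xi_j$ and misses $B_i$ for all $i<j$. This is possible because $\xi_j\notin\overline{B_i}$ if $\xi_i\ne\xi_j$, while $n_j\ge n_i+4$ suffices if $\xi_i=\xi_j$. The coordinates
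\[
x=\varepsilon\tanh(\operatorname{Re}m_j),\qquad y=\operatorname{Im}m_j-n_j
\]
identify $B_j$ with $I\times(-2,2)$.

\medskip
\noindent\textbf{The submersion.}
On $\Omega=(\CC\times\R)-(X\times(-\infty,1])$ define
\[
F(w,z)=
\begin{cases}
h(x(w),y(w),z)&\text{if $w$ lies in some $B_j$},\\
z&\text{otherwise}.
\end{cases}
\]
Let $K$ be the union of $X$ and the parts $\{|y|\le1\}$ of all the crescents. The closure of the $j$-th part on the sphere adds only $\xi_j$, and the crescents accumulate only on $\E$. So $K$ is closed in $\CC$. Now $\Omega$ is covered by the open set $\Omega-(K\times[-1,1])$, on which $F=z$, and the open sets $B_j\times\R$, on which $F=h$. By Lemma \ref{handle}(1), $F$ is a smooth submersion.

By Lemma \ref{handle}(2), the orientable surface $F^{-1}(0)$ is homeomorphic to $\CC-X$ with one handle attached in a closed disk $\Delta_j\subset B_j$ for each $j$. It is connected and has genus $g$. The disks $\Delta_j$ are disjoint and locally finite in $\CC-X$, so the handles do not change the space of ends, which is $\E$. An end is nonplanar exactly when the $\Delta_j$ accumulate at it. By the choice of the $\xi_j$, these ends form $\E^*$. Hence $F^{-1}(0)$ is diffeomorphic to $\Sigma$.

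\medskip
\noindent\textbf{The passage to the ball.}
Take a smooth function $\varphi:\CC\to[0,\infty)$ with zero set $X$, and put
\[
G(w,s)=\bigl(w,\ 1+e^s-\varphi(w)e^{-s}\bigr).
\]
The last coordinate has positive derivative in $s$. Its range is $(1,\infty)$ if $w\in X$, and $\R$ otherwise. Thus $G$ is a diffeomorphism from $\R^3$ onto $\Omega$, and $f=F\circ G$ is a submersion of $\R^3$ with $f^{-1}(0)$ diffeomorphic to $\Sigma$.

The disk $\{|w+2i|\le1\}$ misses $X$ and all the crescents. Over it, $f=1+e^s-\varphi(w)e^{-s}$, with $\varphi$ between two positive constants. So $|f|\to\infty$ uniformly over this disk as $|s|\to\infty$. After the translation that takes this disk to $D$, Proposition \ref{complete} applies. It gives a complete closed foliation of $\B^3$, and the leaf $\Phi(f^{-1}(0))$ is diffeomorphic to $\Sigma$.
\end{proof}

\section{Real analytic foliations}

This section is not needed for Theorem \ref{main}. It uses Whitney's approximation theorem \cite{W}: for a smooth function $f$ and a positive continuous function $\delta$ on $\R^3$, there is a real analytic function $\tilde f$ with $|\tilde f-f|+|d\tilde f-df|<\delta$ everywhere.

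\begin{proof}[Proof of Theorem {\rm\ref{analytic}}]
Let $f$ be the submersion obtained in \S3, and put $L=f^{-1}(0)$. Choose a tubular neighborhood $W\cong L\times[-1,1]$ of $L$, closed in $\R^3$, on which $\partial f/\partial\tau>0$, where $\tau$ is the second coordinate. Take $\delta\le1$ so small that $\tilde f$ is a submersion, that $\partial\tilde f/\partial\tau>0$ on $W$, and that $\tilde f$ has the same sign as $f$ outside the interior of $W$.

Then $\tilde f^{-1}(0)$ lies in $W$ and meets each fiber of $W$ once, transversely. It is therefore diffeomorphic to $L$. Since $|\tilde f-f|<1$, the function $\tilde f$ is proper on $D\times\R$. By Proposition \ref{complete}, the real analytic submersion $\tilde f\circ\Phi^{-1}$ defines the required foliation.
\end{proof}

\end{document}
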